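\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[linesnumbered,algoruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newdefinition{rmk}{Remark}
\newproof{proof}{Proof}

\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fill}{\textsc{Fill}}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1.}\ }

\begin{document}

\title{The Approximation Threshold of Monotone Submodular Multiple Knapsack in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider packing items into bins so as to maximize a monotone submodular function of the packed set, when weights and capacities are vectors of a fixed dimension $d$. The bins are identical or, more generally, totally ordered by capacity, which for $d=1$ is no restriction. With a single dimension, or with a single bin, the optimal approximation ratio is known to be $1-e^{-1}$.

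We determine the optimal ratio for every $d$. It is $1-e^{-1}$ for $d\leq 2$, and it is
$$1-e^{-e/(e+1)}\approx 0.5186$$
for all $d\geq 3$. One deterministic greedy algorithm attains the threshold in every dimension, up to any $\eps>0$. The matching lower bound holds for identical three-dimensional bins. It is unconditional in the value oracle model, and it extends to explicitly given functions unless $\textsc{NP}=\textsc{RP}$.
\end{abstract}
\maketitle

\section{Introduction}

Many allocation problems ask for a most valuable set of items that limited resources can accommodate, where an item is worth less once other items have been chosen. Submodular functions are the standard model for such objectives. A function $f:2^I\rightarrow \mathbb{R}_{\geq 0}$ is {\em submodular} if $f(A)+f(B)\geq f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq I$, and {\em monotone} if $A\subseteq B$ implies $f(A)\leq f(B)$.

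For monotone objectives, a single constant governs the classical constraints. Under a cardinality constraint the greedy algorithm has ratio $1-e^{-1}$~\cite{NWF78}. This cannot be improved with polynomially many value queries~\cite{NW78}, nor for coverage functions unless $\textsc{P}=\textsc{NP}$~\cite{Feige98}. The same ratio was later obtained for a knapsack~\cite{Svi04} and for a matroid~\cite{CCPV11}. Kulik, Shachnai and Tamir~\cite{KST13} obtained $1-e^{-1}-\eps$ for a single knapsack of any fixed dimension.

In the {\em multiple knapsack problem} the chosen items must be distributed among many bins. With linear profits it admits an approximation scheme~\cite{CK05}. Fairstein, Kulik, Naor, Raz and Shachnai~\cite{FKNRS} showed that the {\em submodular multiple knapsack problem} (SMKP) admits a $(1-e^{-1}-\eps)$-approximation for arbitrary capacities. Sun, Zhang and Zhang~\cite{SZZ} gave greedy-based algorithms for the problem. Fairstein, Kulik and Shachnai~\cite{FKS21} extended the ratio to a constant number of multiple knapsack constraints, each of which may be satisfied by its own assignment of items to bins.

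The motivating application in~\cite{FKNRS} is the placement of virtual machines on servers. A virtual machine consumes several resources, such as processors, memory and bandwidth, and {\em one} assignment has to respect all of them. This is the {\em vector} multiple knapsack problem. For linear profits it has a $(1-e^{-1}-\eps)$-approximation in any fixed dimension~\cite{FGMS11}, and a better ratio is known for identical two-dimensional bins~\cite{CKS23}. Thus $1-e^{-1}$ survives any two of the three features: many bins, several dimensions, and a submodular objective. We ask what happens when all three are present.

\subsection{Our Results}

An instance of {\em $d$-dimensional SMKP} ($d$-SMKP) has a set $I$ of $n$ items with weights $w_i\in\mathbb{Q}^d_{\geq 0}$, bins $B=\{1,\ldots,m\}$ with capacities $W_b\in\mathbb{Q}^d_{\geq 0}$, and a value oracle for a monotone submodular $f:2^I\rightarrow\mathbb{R}_{\geq 0}$. Vectors are compared coordinatewise. A solution is a tuple $(A_b)_{b\in B}$ with $\sum_{i\in A_b}w_i\leq W_b$ for all $b$, and its value is $f(\bigcup_b A_b)$.

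The instance is {\em ordered} if $W_1\geq W_2\geq\ldots\geq W_m$ after renumbering. Identical bins are ordered, as are bins of arbitrary sizes with fixed proportions between the resources. Every instance with $d=1$ is ordered. Define
$$
\tau_d=\begin{cases}1 & d\leq 2,\\[2pt] \dfrac{e}{e+1} & d\geq 3,\end{cases}
\qquad\qquad \rho_d=1-e^{-\tau_d}.
$$

\begin{theorem}\label{thm:alg}
For any fixed $d\geq 1$ and $\eps>0$, there is a deterministic polynomial time $(\rho_d-\eps)$-approximation algorithm for ordered $d$-SMKP.
\end{theorem}

For $d\leq 2$ this is optimal by~\cite{NW78,Feige98}. The next theorem shows that it is optimal for $d\geq 3$ as well.

\begin{theorem}\label{thm:hard}
Fix $d\geq 3$ and $\eps>0$, and consider $d$-SMKP with identical bins.
\begin{enumerate}
\item Any randomized $(\rho_d+\eps)$-approximation algorithm makes $2^{\Omega(n^{1/4})}$ value queries in the worst case, for infinitely many $n$.
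\item If $f$ is given by a Boolean circuit, there is no randomized polynomial time $(\rho_d+\eps)$-approximation algorithm, unless $\textsc{NP}=\textsc{RP}$.
\end{enumerate}
\end{theorem}

The case $d=1$ of Theorem~\ref{thm:alg} recovers the ratio of~\cite{FKNRS}. For $d\geq 2$, to the best of our knowledge, the threshold was only known to lie between $1-e^{-(1-1/e)}\approx 0.468$ and $1-e^{-1}\approx 0.632$, even for identical bins. The former is obtained by applying~\cite{KST13} to one bin after another, with the standard analysis of greedy under an approximate oracle~\cite{HP98}. In two dimensions the upper end of this range is correct. From three dimensions on neither end is correct, and further dimensions cost nothing more. In particular, the theorems of~\cite{KST13} and~\cite{FKNRS} have no common generalization with ratio $1-e^{-1}-\eps$.

\subsection{Tools and Techniques}

The contents of a bin can be split, at a small loss, into a few {\em main} items and a collection of items that are {\em small} relative to the space left by the main items. Main items can be found by enumeration. Small items must be chosen greedily, which loses a factor of $1-e^{-1}$. This inner loss is what produces the ratio $0.468$.

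The inner loss disappears if a bin may take a thin slice of the small items of {\em many} bins of the optimum, since $1-e^{-\lambda}\approx\lambda$ for small $\lambda$. Suppose that an average bin of the optimum has value $\ell$ in its main items and $\mu$ in its small items. Imitating one such bin yields $\ell+(1-e^{-1})\mu$. Giving up the main items and taking a thin slice yields $\mu$. The better option is worth at least $\frac{e}{e+1}(\ell+\mu)$, which explains the exponent.

In two dimensions there is no need to choose. Up to rounding, the leftover spaces are either negligible or fall into a bounded number of chains. Linear grouping~\cite{FL81} along each chain lets a bin keep its main items and also take a thin slice.

In three dimensions the choice is forced. We use two coordinates to make each large item incompatible with all small items except its own, and the third to limit the number of small items in a bin. The objective hides the optimum twice: it hides which large items are good, and which small items go well with each of them.

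Several tools are borrowed. Our preprocessing is a simplified form of the structuring technique of~\cite{FKNRS}, with blocks of one size. Small items are chosen by multiplicative updates, as in Azar and Gamzu~\cite{AG12}. Each level of the hiding follows the approach of~\cite{NW78,MSV08,Von13}, and the passage to explicit functions is the list decoding method of Dobzinski and Vondr\'ak~\cite{DV12}. The new parts are the comparison of one bin against many (Lemma~\ref{lem:fill}) and the two-level instance showing that this comparison is tight.

\section{Preliminaries}

We write $w(A)=\sum_{i\in A}w_i$, and say that $A$ {\em fits} in $U$ if $w(A)\leq U$. A function is {\em normalized} if it vanishes on $\emptyset$. We assume that $f$ is normalized, since a ratio of at most $1$ for $f-f(\emptyset)$ implies the same ratio for $f$. For $S\subseteq I$ let $f_S(A)=f(S\cup A)-f(S)$. This function is normalized, monotone and submodular, and $f_S(A)\geq f_{S'}(A)$ whenever $S\subseteq S'$. The optimal value is denoted by $\OPT$.

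The following two facts are standard. Their proofs are in \ref{app:basic}.

\begin{claim}\label{clm:additive}
Let $g$ be normalized, monotone and submodular, and let $O\subseteq I$. There are numbers $p_i\geq 0$, $i\in O$, such that $p(T)=\sum_{i\in T}p_i$ satisfies $p(O)=g(O)$ and $p(T)\leq g(T)$ for all $T\subseteq O$.
\end{claim}

\begin{claim}\label{clm:compose}
Let $\Psi:[0,1]\times[0,\infty)\rightarrow\mathbb{R}$ have continuous non-negative partial derivatives, each non-increasing in both variables. Let $x:2^I\rightarrow[0,1]$ and $z:2^I\rightarrow[0,\infty)$ be monotone and submodular, and let $c\in\mathbb{R}$. Then $S\mapsto\min\{c,\Psi(x(S),z(S))\}$ is monotone and submodular.
\end{claim}

\section{The Approximation Algorithm}\label{sec:alg}

Throughout this section $h\geq 20$ is a fixed integer, $\eps=1/h$ and $N=2h^4$. A {\em block} is a set of $N$ bins with a common capacity. The first lemma, proved in Section~\ref{sec:structuring}, reduces the problem to instances made of blocks.

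\begin{lemma}\label{lem:structuring}
Given an ordered instance, one can compute in polynomial time a list of pairs $(H,\mathcal{C})$, where $H\subseteq I$ and $\mathcal{C}$ is a collection of blocks, such that:
\begin{enumerate}
\item For every pair, a packing of a set $A$ into the bins of $\mathcal{C}$ can be turned in polynomial time into a solution of the instance that packs $H\cup A$.
\item For some pair, there is a set $O'$ that can be packed into the bins of $\mathcal{C}$ and satisfies $f(H\cup O')\geq(1-2\eps)\OPT$.
\end{enumerate}
\end{lemma}

The second lemma, proved in Section~\ref{sec:fill}, is the core of the analysis. It compares a single bin with a whole block.

\begin{lemma}\label{lem:fill}
There is a deterministic polynomial time procedure $\Fill(g,U)$ which, given a normalized monotone submodular $g$ and $U\in\mathbb{Q}^d_{\geq 0}$, returns a set $A$ that fits in $U$ and has the following property. For any sets $O_1,\ldots,O_N$, each of which fits in $U$,
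$$g(A)\geq(1-8\eps)\cdot\frac{\tau_d}{N}\cdot g(O_1\cup\ldots\cup O_N).$$
\end{lemma}

Algorithm~\ref{alg:main} visits the blocks in round-robin order and fills one bin on each visit.

\begin{algorithm}[h]
\DontPrintSemicolon
\ForAll{pairs $(H,\mathcal{C})$ in the list of Lemma~\ref{lem:structuring}}{
Set $S\leftarrow H$, and let $U_1,\ldots,U_k$ be the capacities of the blocks in $\mathcal{C}$.\;
\For{$t=1,\ldots,N$}{
\For{$j=1,\ldots,k$}{
Place $A=\Fill(f_S,U_j)$ in bin $t$ of block $j$, and set $S\leftarrow S\cup A$.\;
}}
Turn the packing into a solution of the input instance that packs $S$.\;
}
Return a solution of maximum value among those found.\;
\caption{Algorithm for ordered $d$-SMKP}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:approx}
Algorithm~\ref{alg:main} runs in polynomial time and returns a feasible solution of value at least $(\rho_d-11\eps)\OPT$.
\end{lemma}

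\begin{proof}
Feasibility and the running time follow from Lemmas~\ref{lem:structuring} and~\ref{lem:fill}. Consider the pair in part 2 of Lemma~\ref{lem:structuring}, and let $O^j$ be the part of $O'$ that is packed in block $j$. Let $S_t$ be the set $S$ after round $t$, with $S_0=H$. Put $\Delta_t=f(H\cup O')-f(S_t)$ and $\tau=(1-8\eps)\tau_d$.

When block $j$ is visited in round $t$ we have $S\subseteq S_t$. By Lemma~\ref{lem:fill}, the visit increases $f(S)$ by at least $\frac{\tau}{N}f_S(O^j)\geq\frac{\tau}{N}f_{S_t}(O^j)$. Summing over the blocks,
$$\Delta_{t-1}-\Delta_t\geq\frac{\tau}{N}\sum_{j=1}^k f_{S_t}(O^j)\geq\frac{\tau}{N}f_{S_t}(O')\geq\frac{\tau}{N}\Delta_t.$$
Hence $\Delta_N\leq(1+\tau/N)^{-N}\Delta_0$, where $0\leq\Delta_0\leq f(H\cup O')$. Moreover,
$$(1+\tau/N)^{-N}\leq e^{-\tau+1/(2N)}\leq e^{-\tau_d+9\eps}\leq e^{-\tau_d}+9\eps.$$
Therefore $f(S_N)\geq(\rho_d-9\eps)(1-2\eps)\OPT\geq(\rho_d-11\eps)\OPT$.\qed
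\end{proof}

Since $h$ may be any large constant, Lemma~\ref{lem:approx} proves Theorem~\ref{thm:alg}.

\subsection{Structuring the Instance}\label{sec:structuring}

Most bins are grouped into blocks by lowering their capacities. A constant number of the largest bins are instead cut into $N$ equal parts. The next lemma bounds the cost of cutting.

\begin{lemma}\label{lem:split}
If $Q$ fits in $R$, then all but at most $dN$ items of $Q$ can be packed into $N$ bins of capacity $R/N$.
\end{lemma}

\begin{proof}
Consider the variables $x_{i,v}\geq 0$, for $i\in Q$ and $1\leq v\leq N$, subject to $\sum_v x_{i,v}=1$ for every $i$ and $\sum_i x_{i,v}w_i\leq R/N$ for every $v$. The point $x\equiv 1/N$ is feasible. A vertex of this polytope has at most $|Q|+dN$ positive coordinates, and every item accounts for at least one of them. Thus at most $dN$ items are assigned fractionally, and we discard these.\qed
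\end{proof}

\pf{Lemma~\ref{lem:structuring}}
Let $K=hN$ and $\xi=dhN$. The bins $1,\ldots,\min\{m,K\}$ are called {\em top} bins. For every $j\geq 1$ with $K+jN\leq m$, the bins $K+(j-1)N+1,\ldots,K+jN$ form a block of capacity $W_{K+jN}$. Any remaining bins are not used.

We enumerate all tuples $(H_b)$, indexed by the top bins, such that $|H_b|\leq\xi$ and $H_b$ fits in $W_b$. There are at most $(n+1)^{\xi K}$ tuples. For each we list the pair $(H,\mathcal{C})$, where $H=\bigcup_b H_b$. The collection $\mathcal{C}$ consists of the blocks above and, for each top bin $b$, a block of capacity $(W_b-w(H_b))/N$. Part 1 holds because the capacities of the other bins were only lowered, and a top bin $b$ can hold $H_b$ together with the contents of its block.

For part 2, take an optimal solution with disjoint sets, and apply Claim~\ref{clm:additive} to $f$ and the set $O$ of packed items. If $m>K$ we first rearrange the solution. Divide the top bins into $h$ runs of $N$ bins, and empty the run whose contents have the least $p$-value. This loses at most $\eps\,p(O)$. Move the contents of the bins $K+1,\ldots,\min\{m,K+N\}$ to the emptied bins, which are at least as large. For each $b>K+N$, move the contents of bin $b$ to bin $b-N$. As $b-N\leq m-N$, this bin belongs to a block. The last bin of that block has index less than $b$, so the capacity of the block is at least $W_b$.

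Now let $Q_b$ be the contents of top bin $b$. Let $H_b$ consist of the $\xi$ items of $Q_b$ with the largest $p$-values, or of all of $Q_b$ if it has fewer items. Each item of $Q_b\setminus H_b$ has $p$-value at most $p(Q_b)/\xi$. By Lemma~\ref{lem:split}, we can pack $Q_b\setminus H_b$ into the block of $b$ at a loss of at most $dN\cdot p(Q_b)/\xi=\eps\,p(Q_b)$. The set $O'$ of items now in blocks satisfies
$$f(H\cup O')\geq p(H\cup O')\geq(1-2\eps)p(O)=(1-2\eps)\OPT.\eqno\Box$$

\subsection{Filling a Single Bin}\label{sec:fill}

Set $\eta=d/\eps$, $\delta=\eps^2/d$ and $\kappa=2d/(\delta\eps)$. Algorithm~\ref{alg:fill} tries every set of at most $\kappa$ main items and completes it greedily with small items.

\begin{algorithm}[h]
\DontPrintSemicolon
\ForAll{$L\subseteq I$ with $|L|\leq\kappa$ and $w(L)\leq U$}{
Let $R=U-w(L)$ and $I_L=\{i\in I\setminus L \mid w_i\leq\delta R\}$.\;
For $i\in I_L$ and $1\leq k\leq d$ let $v_{i,k}=w_{i,k}/R_k$, where $0/0=0$.\;
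Set $A\leftarrow L$ and $\pi_k\leftarrow 1$ for all $k$.\;
\While{$I_L\not\subseteq A$ and $\sum_{i\in A\setminus L}v_{i,k}\leq 1-\delta$ for all $k$}{
Let $c_i=\sum_k\pi_k v_{i,k}\big/\sum_k\pi_k$ for $i\in I_L$.\;
Choose $i\in I_L\setminus A$ with $c_i=0$ if there is one, and otherwise with maximum $g_A(\{i\})/c_i$.\;
Set $A\leftarrow A\cup\{i\}$ and $\pi_k\leftarrow\pi_k(1+\eta v_{i,k})$ for all $k$.\;
}}
Return a set $A$ of maximum value among those found.\;
\caption{$\Fill(g,U)$}\label{alg:fill}
\end{algorithm}

The procedure runs in polynomial time. Every set $A$ it builds fits in $U$, since $v_{i,k}\leq\delta$. Let $\Gamma$ be the value of the returned set. We bound $\Gamma$ using sets $M$ that may be much too large to fit in the bin.

\begin{definition}
A triple $(L,M,\lambda)$, with disjoint $L,M\subseteq I$ and $0<\lambda\leq 1$, is {\em admissible} if $|L|\leq\kappa$ and the vector $R=U-w(L)$ satisfies $\lambda\,w(M)\leq R$ and $w_i\leq\delta R$ for all $i\in M$.
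\end{definition}

\begin{lemma}\label{lem:mwu}
If $(L,M,\lambda)$ is admissible, then $\Gamma\geq g(L)+\left(1-e^{-(1-3\eps)\lambda}\right)g_L(M)$.
\end{lemma}

\begin{proof}
Consider the iteration for $L$, and note that $M\subseteq I_L$. Let $\Delta=g(L\cup M)-g(A)$, which starts at $g_L(M)$ and never increases. If $\Delta$ ever becomes non-positive we are done, so assume it stays positive. Then the loop ends because $\sum_{i\in A\setminus L}v_{i,k}>1-\delta$ for some coordinate $k$.

In every step, $\sum_{j\in M\setminus A}g_A(\{j\})\geq\Delta$ by submodularity, and $\sum_{j\in M}c_j\leq 1/\lambda$ by admissibility. The chosen item therefore satisfies $g_A(\{i\})\geq\lambda c_i\Delta$, and $\Delta$ is multiplied by at most $e^{-\lambda c_i}$. Let $C$ be the sum of the costs $c_i$ of the chosen items, each taken at the time of its choice. It suffices to show that $C\geq 1-3\eps$.

A step multiplies $\sum_{k'}\pi_{k'}$ by exactly $1+\eta c_i$, so at the end $\pi_k\leq d\,e^{\eta C}$. On the other hand, $\eta v_{i,k}\leq\eps$, and $\ln(1+y)\geq(1-\eps)y$ for $0\leq y\leq\eps$. Hence $\ln\pi_k\geq\eta(1-\eps)(1-\delta)$. It follows that $C\geq(1-\eps)(1-\delta)-(\ln d)/\eta\geq 1-3\eps$.\qed
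\end{proof}

\subsubsection{Main Items and Small Items}

Fix sets $O_1,\ldots,O_N$ as in Lemma~\ref{lem:fill}. We may assume they are disjoint. Let $O$ be their union, and let $p$ be given by Claim~\ref{clm:additive} for $g$ and $O$.

Let $(L,M,\lambda)$ be admissible with $L,M\subseteq O$, and write $a=1-e^{-(1-3\eps)\lambda}$. Lemma~\ref{lem:mwu} gives $\Gamma\geq(1-a)g(L)+a\,g(L\cup M)\geq p(L)+a\,p(M)$. We use this in two cases:
\begin{align}
\Gamma&\geq p(L)+(1-4\eps)(1-e^{-1})\,p(M) &&\text{if }\lambda=1,\label{eq:full}\\
\Gamma&\geq p(L)+(1-4\eps)\,\lambda\,p(M) &&\text{if }\lambda\leq\eps.\label{eq:thin}
\end{align}
The first follows from the concavity of $1-e^{-y}$, and the second from $1-e^{-y}\geq y-y^2/2$.

For each $r$, let $L_r$ consist of the $\kappa$ items of $O_r$ with the largest $p$-values, or of all of $O_r$ if it has fewer items. Define
$$R_r=U-w(L_r),\qquad M_r=\left\{i\in O_r\setminus L_r \;\middle|\; w_i\leq\tfrac{\delta}{2}R_r\right\}.$$
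The set $O_r\setminus L_r$ fits in $R_r$, so in each coordinate at most $2/\delta$ of its items exceed $\frac{\delta}{2}R_r$. Thus at most $2d/\delta=\eps\kappa$ items of $O_r$ lie outside $L_r\cup M_r$, and each has $p$-value at most $p(O_r)/\kappa$. With $\ell=\sum_r p(L_r)$ and $\mu=\sum_r p(M_r)$, we get
\begin{equation}\label{eq:lmu}
\ell+\mu\geq(1-\eps)\,g(O).
\end{equation}

\subsubsection{Arbitrary Dimension}

\pf{Lemma~\ref{lem:fill} for $d\geq 3$}
Each triple $(L_r,M_r,1)$ is admissible. Summing \eqref{eq:full} over $r$ gives
$$N\Gamma\geq(1-4\eps)\left(\ell+(1-e^{-1})\mu\right).$$
The triple $(\emptyset,\bigcup_r M_r,1/N)$ is admissible too, so \eqref{eq:thin} gives $N\Gamma\geq(1-4\eps)\mu$. Add $e^{-1}$ times the second inequality to the first. By \eqref{eq:lmu},
$$(1+e^{-1})N\Gamma\geq(1-4\eps)(\ell+\mu)\geq(1-5\eps)\,g(O).$$
The lemma follows since $\tau_d=1/(1+e^{-1})$.\qed

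\subsubsection{At Most Two Dimensions}\label{sec:two}

\pf{Lemma~\ref{lem:fill} for $d\leq 2$}
Call an index $r$ {\em tight} if $R_r\leq\eps U$. For any other index choose a coordinate $k$ with $R_{r,k}>\eps U_k$, and note that $U_k>0$. Assign $r$ to the class $(k,a)$, where
$$a=\left\lceil h^2R_{r,k}/U_k\right\rceil\in\{h+1,\ldots,h^2\}.$$
There are at most $2h^2$ classes. Within a class, the values $R_{r,k}$ differ by a factor of at most $a/(a-1)\leq 1+\eps$. Sort each class in non-increasing order of the other coordinate of $R_r$, or arbitrarily if $d=1$. Then
\begin{equation}\label{eq:chain}
R_{r'}\leq(1+\eps)R_r\qquad\text{whenever $r$ precedes $r'$ in a class.}
\end{equation}
Cut each class into consecutive groups of $h$ indices, the last of which may be smaller. The first group of a class is {\em leading}. For a group $J$ let $M_J=\bigcup_{r'\in J}M_{r'}$.

We assign an admissible triple to every index $r$. Suppose the group of $r$ is followed in its class by a group $J$. By \eqref{eq:chain} we have $w(M_J)\leq h(1+\eps)R_r=(h+1)R_r$, and each $i\in M_J$ satisfies $w_i\leq\frac{\delta}{2}(1+\eps)R_r\leq\delta R_r$. In this case we assign to $r$ the triple $(L_r,M_J,\frac{1}{h+1})$. Every other index receives $(L_r,\emptyset,\frac{1}{h+1})$.

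Each non-leading group occurs in exactly $h$ of these triples. Let $M_0$ be the union of the sets $M_r$ for which $r$ is tight or belongs to a leading group. Summing \eqref{eq:thin} over the $N$ triples,
\begin{equation}\label{eq:groups}
N\Gamma\geq\ell+(1-4\eps)\frac{h}{h+1}\left(\mu-p(M_0)\right)\geq\ell+(1-5\eps)\left(\mu-p(M_0)\right).
\end{equation}

The tight indices contribute at most $\eps N\cdot U$ to $w(M_0)$. The leading groups contain at most $2h^3=\eps N$ indices, so they also contribute at most $\eps N\cdot U$. Hence $(\emptyset,M_0,\frac{1}{2\eps N})$ is admissible, and \eqref{eq:thin} gives $2\eps N\Gamma\geq(1-4\eps)p(M_0)$. Adding this to \eqref{eq:groups} and using \eqref{eq:lmu},
$$(1+2\eps)N\Gamma\geq(1-5\eps)(\ell+\mu)\geq(1-6\eps)\,g(O).$$
Therefore $N\Gamma\geq(1-8\eps)g(O)$.\qed

\begin{rmk}\label{rmk:chains}
The order of the bins is used only in Lemma~\ref{lem:structuring}, and that construction can be applied to several chains of capacities separately. Theorem~\ref{thm:alg} thus holds whenever the capacities can be partitioned into a constant number of chains. This includes any constant number of arbitrary bin types.
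\end{rmk}

\begin{rmk}\label{rmk:aug}
If capacities may be exceeded by a factor of $1+\eps$, the ratio $1-e^{-1}-11\eps$ is attainable in every fixed dimension. Take $N=h^2(h^2+1)^d$ and call $\Fill$ with capacity $(1+\eps)U$, so that $R_r=(1+\eps)U-w(L_r)\geq\eps U$. Classify all indices by the values $\lfloor h^2R_{r,k}/U_k\rfloor\in\{h,\ldots,h^2+h\}$ over the coordinates with $U_k>0$. Then \eqref{eq:chain} holds for any order, and the leading groups contain at most $\eps N$ indices. The rest of Section~\ref{sec:two} is unchanged.
\end{rmk}

\section{The Matching Lower Bound}

In this section we prove Theorem~\ref{thm:hard}. It suffices to treat $d=3$, since further coordinates can be given weight zero. Write $\rho=\rho_3$, and assume $\eps\leq 1-\rho$. Fix $\gamma\leq\eps/10$ such that $1/\gamma$ is a positive integer. Let $q\geq 2/\gamma^2$ be a prime and let $V=\F_q\times\F_q$. A {\em key} is a function $\sigma:\F_q\rightarrow\F_q$, and $V_\sigma=\{(a,\sigma(a))\mid a\in\F_q\}$ is its graph.

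\subsection{Hiding a Key}

Let $D=2/\gamma$ and $G(z)=1-(1+z/D)^{-D}$. We use $G$ in place of $1-e^{-z}$ to keep all values rational. For $0\leq x\leq 1$ and $z\geq 0$ define
$$\Psi(x,z)=G\left(z+\min\{x,\gamma\}\right)+\max\{x-\gamma,0\}\cdot G'(z+\gamma).$$
For $u\in[0,1]^V$ and a key $\sigma$, let $Y(u)=\frac1q\sum_{v\in V}u_v$ and $X_\sigma(u)=\frac1q\sum_{v\in V_\sigma}u_v$. Define
\begin{align*}
\Phi_0(u)&=\min\left\{1-\gamma,\;G(Y(u))\right\},\\
\Phi_\sigma(u)&=\min\left\{1-\gamma,\;\Psi\left(X_\sigma(u),\,Y(u)-X_\sigma(u)\right)\right\}.
\end{align*}
We say that $u$ {\em exposes} $\sigma$ if $Y(u)<1/\gamma$ and $X_\sigma(u)>\gamma$.

\begin{lemma}\label{lem:hide}
For every key $\sigma$ the following hold.
\begin{enumerate}
\item If $u_v:2^I\rightarrow[0,1]$ is monotone and submodular for each $v\in V$, then so are $S\mapsto\Phi_0(u(S))$ and $S\mapsto\Phi_\sigma(u(S))$.
\item $\Phi_0(u)\leq 1-e^{-Y(u)}$ and $\Phi_\sigma(u)\geq(1-2\gamma)X_\sigma(u)$.
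\item If $u$ does not expose $\sigma$, then $\Phi_\sigma(u)=\Phi_0(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $y=1+z/D\geq 1$, the derivatives of $G$ at $z$ are
$$G'=y^{-D-1},\qquad G''=-\tfrac{D+1}{D}\,y^{-D-2},\qquad G'''=\tfrac{(D+1)(D+2)}{D^2}\,y^{-D-3}.$$
Since $1-\gamma\leq\frac{D}{D+2}$, for every $0\leq s\leq 1-\gamma$ we have
\begin{equation}\label{eq:signs}
G'+sG''\geq 0\qquad\text{and}\qquad G''+sG'''\leq 0.
\end{equation}
The partial derivatives of $\Psi$ are the continuous functions
\begin{align*}
\partial_x\Psi&=G'(z+\min\{x,\gamma\}),\\
\partial_z\Psi&=G'(z+\min\{x,\gamma\})+\max\{x-\gamma,0\}\,G''(z+\gamma).
\end{align*}
By $G''<0<G'$ and \eqref{eq:signs}, both are non-negative and non-increasing in $x$ and in $z$. The same is true for the partial derivatives of $G(x+z)$. The functions $X_\sigma(u(S))$ and $Y(u(S))-X_\sigma(u(S))$ are non-negative combinations of the $u_v$. Part 1 now follows from Claim~\ref{clm:compose}.

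For part 2, the bound on $\Phi_0$ follows from $(1+z/D)^D\leq e^z$. Also, $\partial_x\Psi(x,0)\geq G'(\gamma)\geq 1-\frac{D+1}{D}\gamma\geq 1-2\gamma$. Hence $\Psi(x,z)\geq\Psi(x,0)\geq(1-2\gamma)x$, and the last quantity is at most $1-\gamma$.

For part 3, if $x\leq\gamma$ then $\Psi(x,z)=G(x+z)$. In general $\Psi(x,z)\geq G(x+z)$, by the concavity of $G$. If $Y(u)\geq 1/\gamma$, then $G(Y(u))\geq 1-\frac{1}{1+Y(u)}\geq 1-\gamma$, so both functions equal $1-\gamma$.\qed
\end{proof}

\subsection{The Instance}

There are $q$ bins of capacity $(1,1,1)$. Every $v\in V$ is a {\em type}, with one {\em large} item $\ell_v$ and $q^2$ {\em small} items $(v,v')$, $v'\in V$. Thus $n=q^2+q^4$. Number the types $1,\ldots,q^2$. For the type $v$ with number $j$, let $\alpha_v=(2q)^{-j}$ and $\beta_v=(2q)^{j-q^2-1}$, and set
$$w_{\ell_v}=(0,\;1-\alpha_v,\;1-\beta_v),\qquad w_{(v,v')}=\tfrac1q\,(1,\;\alpha_v,\;\beta_v).$$
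These weights have encoding length polynomial in $q$.

\begin{lemma}\label{lem:bins}
A bin holds at most one large item and at most $q$ small items. If it holds $\ell_v$, then all its small items are of type $v$. Conversely, $\ell_v$ fits in a bin together with any $q$ small items of type $v$.
\end{lemma}

\begin{proof}
Two large items exceed the second coordinate, as $\alpha_v\leq\frac14$. The first coordinate allows at most $q$ small items. If a type $\bar v$ has a smaller number than $v$ then $\alpha_{\bar v}/q>\alpha_v$, and if it has a larger number then $\beta_{\bar v}/q>\beta_v$. In both cases a small item of type $\bar v$ does not fit next to $\ell_v$. Finally, $\ell_v$ and $q$ small items of type $v$ have total weight $(1,1,1)$.\qed
\end{proof}

Fix a rational $t$ with $\frac{e}{e+1}\leq t\leq\frac{e}{e+1}+\gamma$. For $S\subseteq I$, let $\chi^v(S)\in\{0,1\}^V$ be the indicator vector of $\{v'\mid(v,v')\in S\}$. For $*$ equal to $0$ or to a key, define
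$$u^*_v(S)=(1-t)\cdot\mathbf{1}[\ell_v\in S]+t\cdot\Phi_*(\chi^v(S)),\qquad f^*(S)=\Phi_*(u^*(S)).$$
Applying part 1 of Lemma~\ref{lem:hide} twice shows that $f^*$ is monotone and submodular. Its values lie in $[0,1]$.

\begin{lemma}\label{lem:gap}
Under $f^0$ every solution has value at most $\rho+\gamma$. Under $f^\sigma$, for any key $\sigma$, some solution has value at least $1-4\gamma$.
\end{lemma}

\begin{proof}
Let $(A_b)$ be a solution and $S=\bigcup_b A_b$. Let $n_{b,v}$ be the number of small items of type $v$ in $A_b$. By part 2 of Lemma~\ref{lem:hide} and the subadditivity of $1-e^{-y}$,
$$\sum_{v}u^0_v(S)\leq\sum_b\sum_v\left((1-t)\cdot\mathbf{1}[\ell_v\in A_b]+t\left(1-e^{-n_{b,v}/q}\right)\right).$$
We bound the contribution of each bin using Lemma~\ref{lem:bins}. A bin without a large item contributes at most $t\sum_v n_{b,v}/q\leq t$. A bin with a large item contributes at most $(1-t)+t(1-e^{-1})=1-t/e$, which is at most $t$ because $t\geq\frac{e}{e+1}$. Hence $Y(u^0(S))\leq t$, and $f^0(S)\leq 1-e^{-t}\leq\rho+\gamma$.

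For the second statement, give each of the $q$ types $v\in V_\sigma$ its own bin, containing $\ell_v$ and the $q$ items $(v,v')$ with $v'\in V_\sigma$. Let $S$ be the packed set. For $v\in V_\sigma$ we have $X_\sigma(\chi^v(S))=1$, so $u^\sigma_v(S)\geq 1-2\gamma$. Thus $X_\sigma(u^\sigma(S))\geq 1-2\gamma$, and $f^\sigma(S)\geq(1-2\gamma)^2\geq 1-4\gamma$.\qed
\end{proof}

\subsection{Indistinguishability}

The {\em probes} of a set $S\subseteq I$ are the $q^2+1$ vectors $\chi^v(S)$, $v\in V$, and $u^0(S)$. They do not depend on any key. If no probe exposes $\sigma$, then part 3 of Lemma~\ref{lem:hide} gives first $u^\sigma(S)=u^0(S)$, and then
\begin{equation}\label{eq:same}
f^\sigma(S)=f^0(S).
\end{equation}

Suppose a $(\rho+\eps)$-approximation algorithm is run on $f^\sigma$. Its expected value is at least $(\rho+\eps)(1-4\gamma)\geq\rho+6\gamma$. As $f^\sigma\leq 1$, the value exceeds $\rho+\gamma$ with probability at least $5\gamma$. By Lemma~\ref{lem:gap}, the set $S$ packed by the algorithm therefore satisfies
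\begin{equation}\label{eq:differ}
\Pr\left(f^\sigma(S)\neq f^0(S)\right)\geq 5\gamma.
\end{equation}

\pf{Theorem~\ref{thm:hard}, part 1}
Choose $\sigma$ uniformly at random. For a fixed $u$ with $Y(u)<1/\gamma$, the quantity $X_\sigma(u)$ is an average of $q$ independent variables in $[0,1]$, and its mean is $Y(u)/q\leq\gamma/2$. By Lemma~\ref{lem:hoeffding}, any fixed vector exposes $\sigma$ with probability at most $e^{-\gamma^2q/2}$.

Suppose the algorithm makes at most $Q$ queries. Fix its random bits and run it on $f^0$. The queried sets and the packed set are then at most $Q+1$ sets that do not depend on $\sigma$. If none of their probes exposes $\sigma$, then by \eqref{eq:same} the run on $f^\sigma$ is identical, and its packed set has the same value under both functions. Comparing with \eqref{eq:differ},
$$5\gamma\leq(Q+1)(q^2+1)\,e^{-\gamma^2q/2}.$$
Thus $Q=2^{\Omega(q)}=2^{\Omega(n^{1/4})}$.\qed

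\pf{Theorem~\ref{thm:hard}, part 2}
Let $\varphi$ be a Boolean formula on $s$ variables with at most one satisfying assignment. Choose a prime $q$ between $16s/\gamma^4$ and $32s/\gamma^4$. Encode an assignment $a\in\{0,1\}^s$ by the polynomial $\sum_{j=1}^s a_jy^{j-1}$ over $\F_q$, viewed as a key. Let $f_\varphi=f^\sigma$ if $\sigma$ encodes a satisfying assignment, and let $f_\varphi=f^0$ if there is none. We show that $f_\varphi(S)$ can be computed from $\varphi$ and $S$ in polynomial time.

For each probe $u$ of $S$ with $Y(u)<1/\gamma$, let $P=\{v\in V\mid u_v>\gamma/2\}$. Then $|P|\leq 2q/\gamma^2$. If $u$ exposes a key $\sigma$, then $\gamma q<\sum_{v\in V_\sigma}u_v\leq|P\cap V_\sigma|+\gamma q/2$, and so
$$|P\cap V_\sigma|>\gamma q/2\geq\sqrt{2s|P|}.$$
By Lemma~\ref{lem:decode} we can list all polynomials of degree at most $s$ with this property, and test whether any of them encodes a satisfying assignment. If one does, we know $\sigma$ and evaluate $f^\sigma(S)$ directly. If this fails for all probes, then either $\varphi$ is unsatisfiable or no probe exposes its key. In both cases $f_\varphi(S)=f^0(S)$, using \eqref{eq:same}. All numbers involved are rationals of polynomial length, so a circuit for $f_\varphi$ can be built in polynomial time.

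Run the approximation algorithm on this circuit, and accept if the packed set $S$ has $f_\varphi(S)\neq f^0(S)$. An unsatisfiable formula is never accepted. By \eqref{eq:differ}, a uniquely satisfiable one is accepted with probability at least $5\gamma$. By the theorem of Valiant and Vazirani~\cite{VV86}, a polynomial time test of this kind implies $\textsc{NP}=\textsc{RP}$.\qed

\section{Discussion}

We determined the approximation threshold of ordered $d$-SMKP for every fixed $d$. The algorithm and the lower bound come from the same trade-off: a bin can keep its main items, or it can mix small items from many bins, and from three dimensions on it cannot do both. The lower bound depends on exact capacities and on leftover spaces of very different scales. Remark~\ref{rmk:aug} shows that some dependence of this kind is necessary.

Our algorithm does not cover capacity vectors that require an unbounded number of chains. Theorem~\ref{thm:hard} still applies to such instances, but we do not know their threshold.

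Two questions raised in~\cite{FKNRS} concern scalar weights and are not settled here. One is whether the $\eps$ can be removed from the ratio for SMKP. The other is the conjecture that the submodular generalized assignment problem has a $(1-e^{-1})$-approximation. Theorem~\ref{thm:hard} does rule out the analogue of that conjecture for three-dimensional weights, even when neither the weights nor the objective depend on the bin. Finally, the exponent in our running time grows polynomially with $d/\eps$, and it would be useful to know whether an exponent independent of $\eps$ is possible.

\begin{thebibliography}{99}
\bibitem{AG12} Y.~Azar, I.~Gamzu, Efficient submodular function maximization under linear packing constraints, ICALP 2012.
\bibitem{CCPV11} G.~Calinescu, C.~Chekuri, M.~P\'al, J.~Vondr\'ak, Maximizing a monotone submodular function subject to a matroid constraint, SIAM J. Comput. 40 (2011).
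\bibitem{CK05} C.~Chekuri, S.~Khanna, A polynomial time approximation scheme for the multiple knapsack problem, SIAM J. Comput. 35 (2005).
\bibitem{CKS23} T.~Cohen, A.~Kulik, H.~Shachnai, Improved approximation for two-dimensional vector multiple knapsack, ISAAC 2023.
\bibitem{DV12} S.~Dobzinski, J.~Vondr\'ak, From query complexity to computational complexity, STOC 2012.
\bibitem{FKNRS} Y.~Fairstein, A.~Kulik, J.~Naor, D.~Raz, H.~Shachnai, An almost optimal approximation algorithm for monotone submodular multiple knapsack, arXiv:2004.12224.
\bibitem{FKS21} Y.~Fairstein, A.~Kulik, H.~Shachnai, Modular and submodular optimization with multiple knapsack constraints via fractional grouping, arXiv:2007.10470.
\bibitem{Feige98} U.~Feige, A threshold of $\ln n$ for approximating set cover, J. ACM 45 (1998).
\bibitem{FL81} W.~Fernandez de la Vega, G.~S. Lueker, Bin packing can be solved within $1+\eps$ in linear time, Combinatorica 1 (1981).
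\bibitem{FGMS11} L.~Fleischer, M.~X. Goemans, V.~S. Mirrokni, M.~Sviridenko, Tight approximation algorithms for maximum separable assignment problems, Math. Oper. Res. 36 (2011).
\bibitem{GS99} V.~Guruswami, M.~Sudan, Improved decoding of Reed--Solomon and algebraic-geometry codes, IEEE Trans. Inform. Theory 45 (1999).
\bibitem{HP98} D.~S. Hochbaum, A.~Pathria, Analysis of the greedy approach in problems of maximum $k$-coverage, Naval Res. Logist. 45 (1998).
\bibitem{Hoe63} W.~Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963).
\bibitem{KST13} A.~Kulik, H.~Shachnai, T.~Tamir, Approximations for monotone and nonmonotone submodular maximization with knapsack constraints, Math. Oper. Res. 38 (2013).
\bibitem{MSV08} V.~S. Mirrokni, M.~Schapira, J.~Vondr\'ak, Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions, EC 2008.
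\bibitem{NW78} G.~L. Nemhauser, L.~A. Wolsey, Best algorithms for approximating the maximum of a submodular set function, Math. Oper. Res. 3 (1978).
\bibitem{NWF78} G.~L. Nemhauser, L.~A. Wolsey, M.~L. Fisher, An analysis of approximations for maximizing submodular set functions I, Math. Program. 14 (1978).
\bibitem{SZZ} X.~Sun, J.~Zhang, Z.~Zhang, Simple deterministic approximation for submodular multiple knapsack problem, ESA 2023.
\bibitem{Svi04} M.~Sviridenko, A note on maximizing a submodular set function subject to a knapsack constraint, Oper. Res. Lett. 32 (2004).
\bibitem{VV86} L.~G. Valiant, V.~V. Vazirani, NP is as easy as detecting unique solutions, Theoret. Comput. Sci. 47 (1986).
\bibitem{Von13} J.~Vondr\'ak, Symmetry and approximability of submodular maximization problems, SIAM J. Comput. 42 (2013).
\end{thebibliography}

\appendix

\section{Basic Properties of Submodular Functions}\label{app:basic}

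\pf{Claim~\ref{clm:additive}}
Order $O$ arbitrarily, and let $O_{<i}$ be the set of items preceding $i$. Put $p_i=g_{O_{<i}}(\{i\})\geq 0$. These values sum to $g(O)$. For $T\subseteq O$, submodularity gives $g(T)=\sum_{i\in T}g_{T\cap O_{<i}}(\{i\})\geq p(T)$.\qed

\pf{Claim~\ref{clm:compose}}
Let $P(S)=(x(S),z(S))$. The function $\Psi\circ P$ is clearly monotone. Take $A\subseteq B$ and $i\notin B$, and let $a=P(A\cup\{i\})-P(A)$ and $b=P(B\cup\{i\})-P(B)$. Then $0\leq b\leq a$ and $P(A)\leq P(B)$. Since the gradient of $\Psi$ is non-increasing and non-negative,
$$\Psi(P(B)+b)-\Psi(P(B))\leq\Psi(P(A)+b)-\Psi(P(A))\leq\Psi(P(A)+a)-\Psi(P(A)).$$
Thus $\Psi\circ P$ is submodular. The map $y\mapsto\min\{c,y\}$ is concave and non-decreasing, so the same two steps show that composing with it preserves monotonicity and submodularity.\qed

\section{Hoeffding's Bound and List Decoding}

\begin{lemma}[\cite{Hoe63}]\label{lem:hoeffding}
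If $X$ is the average of $q$ independent random variables with values in $[0,1]$, then $\Pr(X\geq\mathbb{E}[X]+a)\leq e^{-2a^2q}$ for every $a>0$.
\end{lemma}

\begin{lemma}[\cite{GS99}]\label{lem:decode}
Given a set of points $P\subseteq\F_q\times\F_q$ and an integer $s\geq 1$, one can list, in deterministic time polynomial in $q$ and $s$, all polynomials over $\F_q$ of degree at most $s$ whose graph contains more than $\sqrt{2s|P|}$ points of $P$.
\end{lemma}

\end{document}
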